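\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
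\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Picard groups and module functors over the center]
{Picard groups of finite tensor categories via module functors over the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Davydov and Nikshych describing the
Brauer-Picard group of a finite tensor category $\C$, and the Picard crossed
module of a braided one, by braided autoequivalences of the center $\Z(\C)$.
The bimodule category attached to an autoequivalence is generated by any
simple object in a category of $\Z(\C)$-module functors. Lagrangian algebras
are not used, and exactness is proved directly.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ and $D$ be matrix algebras over a field $k$. Up to isomorphism there
is one invertible $(C,D)$-bimodule, and it can be found by taking a minimal
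subbimodule of $\Hom_k(D,C)$. In this note we carry this recipe over to tensor
categories. The role of the ground field passes to the Drinfeld center.

For a finite tensor category $\C$ the invertible exact $\C$-bimodule
categories form the {\em Brauer-Picard group} $\BrPic(\C)$. Comparing the left
and right actions of the center on such a category gives a homomorphism
\begin{equation}
\label{intro Phi}
\Phi:\BrPic(\C)\to\Aut^{br}(\Z(\C)).
\end{equation}
Etingof, Nikshych, and Ostrik proved in \cite{ENO} that $\Phi$ is bijective
for fusion categories. The main results of Davydov and Nikshych
\cite[Theorems 4.1 and 4.3]{DN} state that it is bijective for all finite
tensor categories, and that for braided $\C$ it restricts to an isomorphism
\begin{equation}
\label{intro Pic}
\Pic(\C)\xrightarrow{\sim}\Aut^{br}(\Z(\C);\C)
\end{equation}
from the group of invertible $\C$-module categories to the group of braided
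autoequivalences trivializable on $\C$. They attribute the second statement
to Drinfeld.

The argument of \cite{DN} follows \cite{ENO}. It moves the canonical
Lagrangian algebra of $\Z(\C)$ by an autoequivalence and splits the underlying
algebra in $\C$ into exact summands. Shimizu and Yadav \cite{SY} pointed out
that this algebra need not be exact, and they gave a complete proof, the only
one we know of. They first classify indecomposable exact module categories by
Lagrangian algebras. For this they use an embedding theorem of Ostrik and
Utiralova \cite[Theorem 5.13]{OU}, which rests on the theorem of Coulembier,
Stroi\'nski, and Zorman \cite{CSZ} that simple algebras are exact. They then
recover the second action from the tensor category of modules over a
Lagrangian algebra.

Our proof omits these steps. Given a braided equivalence
$\alpha:\Z(\D)\to\Z(\C)$ we consider the category $\Fun_{\Z(\D)}(\D,\C)$. It
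is a $(\C,\D)$-bimodule category from the outset, and the two actions of the
center on it differ by $\alpha$ by the very definition of a module functor.
Any simple object generates an invertible subcategory, so $\Phi$ is
surjective. The same construction, combined with the double dual theorem,
shows that $\Phi$ is injective (Theorem~\ref{main1}). The isomorphism
\eqref{intro Pic} and the description of the Picard crossed module are formal
consequences (Theorem~\ref{main2} and Corollary~\ref{crossed}). We import only
the basic theory of \cite{EO} and standard properties of tensor products of
module categories. No result of \cite{DN,CSZ,OU,SY} is used, and the
characteristic of $k$ is arbitrary.

Several ideas come from earlier work. Kong and Zheng \cite{KZ} used the
closely related category $\C\bt_{\Z(\C)}\D^{\op}$ in the semisimple case.
A comparison of Frobenius-Perron dimensions also concludes the existence
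proofs in \cite{OU,SY}. In \cite{SY} a module category $\M$ is recovered as
the subcategory of $\M\bt\M^{\op}$ generated by a simple object, and
Proposition~\ref{injective} ends with a bimodule version of that observation.
The passage from \eqref{intro Phi} to \eqref{intro Pic} is essentially the
one in \cite{SY}. Lemma~\ref{exactness} is a form of the theorem of
\cite{CSZ}. The counting in its proof goes back to Kildetoft, Mackaay,
Mazorchuk, and Zimmermann \cite[Theorem 11]{KMMZ}; see also
\cite[Lemma 3.11 and Remark 3.13]{CH}. Starting from a simple object lets us
finish that proof without the correspondence between ideals developed in
\cite{CSZ}. The further results of \cite{SY}, on Lagrangian algebras and on
$2$-groupoids, are not treated here.

Section~\ref{prelim} lists the facts we use and recalls the definition of
$\Phi$. Section~\ref{section exact} contains the exactness lemma. The
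Brauer-Picard group is treated in Section~\ref{section BrPic} and the Picard
crossed module in Section~\ref{section Pic}.

\section{Preliminaries}
\label{prelim}

\subsection{General conventions}

The field $k$ is algebraically closed, and all functors are $k$-linear.
Tensor categories are finite and rigid, with simple unit object $\be$. Module
categories are finite, and their actions, written $*$, are exact in each
variable. We suppress associativity constraints, and we omit identity
morphisms from labels of arrows.

A full subcategory of an abelian category is {\em closed} if it is stable
under finite direct sums and subquotients. For a finite dimensional algebra
$R$ a closed subcategory of $\Rep(R)$ has the form $\Rep(R/I)$, so it is
finite. The simple objects of a Deligne product of finite categories are the
objects $Y\bt N$ with $Y$ and $N$ simple. For simple $N$ the functor $-\bt N$
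is fully faithful and has closed image.

\subsection{Tensor categories and module categories}

Let $\C$ be a tensor category with simple objects $X_i$ and their projective
covers $P_i$. We write $|X|$ for the Frobenius-Perron dimension of $X$ and put
$d_i=|X_i|$. The function $|\cdot|$ is additive, multiplicative, and positive
on non-zero objects, and $\FPdim(\C)=\sum_i d_i|P_i|$. A tensor functor is
{\em surjective} if every object of its target is a subquotient of an object
in its image.

A left $\C$-module category $\M$ is {\em exact} if $P*M$ is projective for all
projective $P\in\C$ and all $M\in\M$. We put $\C^*_\M=\Fun_\C(\M,\M)$. For
$S\in\M$ the subquotients of the objects $X*S$, $X\in\C$, form a closed module
subcategory $\langle S\rangle$, said to be {\em generated} by $S$.

The following facts are standard, see \cite{EO} and the places indicated.

\begin{enumerate}
\item[(F1)] For $X\in\C$ the objects $P_i\ot X$ are projective, and
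\[
\textstyle\sum_i d_i\,[P_i\ot X]=|X|\,\sum_i d_i\,[P_i]
\]
in the real span of the classes of indecomposable projectives. A surjective
tensor functor between tensor categories of equal Frobenius-Perron dimension
is an equivalence \cite[\S\S6.1, 6.3]{EGNO}.

\item[(F2)] Every left $\C$-module category is equivalent to the category
$\C_A$ of right modules over an algebra $A$ in $\C$, and
$(\C\bt\C)_{\be\bt A}\simeq\C\bt\C_A$ \cite[\S2.3]{KZ}.

\item[(F3)] Every module functor out of an exact module category is exact.
Module functors between two exact module categories form a finite category.
An indecomposable exact module category is generated by each of its non-zero
objects \cite[\S\S7.6, 7.10, 7.11]{EGNO}.
\end{enumerate}

\subsection{The center}

An object $W$ of $\Z(\C)$ comes with a half braiding
$\gamma^W_X:X\ot W\to W\ot X$, $X\in\C$. The braiding of $\Z(\C)$ is
$c_{W,W'}=\gamma^{W'}_W$. We usually omit the forgetful functor
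$\Z(\C)\to\C$ from the notation. The next facts are from
\cite[Section 3]{EO}, see also \cite[\S\S7.12, 7.13, 7.16]{EGNO}.

\begin{enumerate}
\item[(F4)] The center is a tensor category of dimension $\FPdim(\C)^2$, and
the forgetful functor is surjective.

\item[(F5)] The $\Z(\C)$-module category $\C$ is exact, and
\[
\C\bt\C^{\op}\to\Fun_{\Z(\C)}(\C,\C):\quad Y\bt N\mapsto Y\ot-\ot N
\]
is a tensor equivalence. Here the module structure of $Y\ot-\ot N$ is given
by $\gamma^W_Y$. (This is the double dual theorem for the regular bimodule
category.)

\item[(F6)] If $\M$ is an indecomposable exact left $\C$-module category,
then $\C^*_\M$ is a tensor category. The functor
$\Z(\C)\to\C^*_\M:W\mapsto W*-$ is the composition of a tensor equivalence
$\Z(\C)\simeq\Z(\C^*_\M)$ and the forgetful functor.
\end{enumerate}

\subsection{Invertible bimodule categories and the homomorphism $\Phi$}

A $(\C,\D)$-bimodule category is {\em invertible} if it is exact over
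$\C\bt\D^{\op}$ and has an exact inverse for the relative tensor product.
We need the basic example of Morita theory \cite[Proposition 4.2]{ENO}; for
the non-semisimple case see \cite[Theorem 3.31]{EO} and \cite{FGJS}.

\begin{enumerate}
\item[(F7)] A $(\C,\D)$-bimodule category $\M$ is invertible if it is
indecomposable and exact over $\C$ and the functor
$\D^{\op}\to\C^*_\M:Y\mapsto -*Y$ is an equivalence.
\end{enumerate}

For invertible $\M$ the functors
\[
\Z(\C)\xrightarrow{\ a_\M\ }\Fun_{\C\bt\D^{\op}}(\M,\M)
\xleftarrow{\ b_\M\ }\Z(\D),\qquad a_\M(Z)=Z*-,\quad b_\M(W)=-*W,
\]
are equivalences. Indeed, the center is the category of endofunctors of the
regular bimodule category, and tensoring with $\M$ is a $2$-equivalence. In
particular, $\M$ is an indecomposable bimodule category. One sets
\[
\Phi(\M)=a_\M^{-1}\circ b_\M:\Z(\D)\to\Z(\C).
\]
The inverse functor is also used in the literature. We take the direction that
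makes $\Phi$, and $\partial$ below, a homomorphism. It is convenient to spell
out this construction of \cite[Section 5]{ENO} as follows.

\begin{definition}
Let $\E\subset\Z(\D)$ be a tensor subcategory and let $\alpha:\E\to\Z(\C)$ be
a tensor functor. An {\em $\alpha$-crossing} on a $(\C,\D)$-bimodule category
$\M$ is a natural isomorphism
\[
\beta_{W,M}:M*W\to\alpha W*M,\qquad W\in\E,\ M\in\M,
\]
such that $\beta_{W\ot W',M}$ is equal to
\begin{equation}
\label{X1}
M*W*W'\xrightarrow{\beta_{W,M}}\alpha W*M*W'
\xrightarrow{\beta_{W',M}}\alpha W*\alpha W'*M
\end{equation}
and, for $X\in\C$ and $Y\in\D$, the morphism $\beta_{W,X*M*Y}$ is equal to
\begin{multline}
\label{X2}
X*M*Y*W\xrightarrow{\gamma^W_Y}X*M*W*Y\\
\xrightarrow{\beta_{W,M}}X*\alpha W*M*Y
\xrightarrow{\gamma^{\alpha W}_X}\alpha W*X*M*Y.
\end{multline}
\end{definition}

\begin{lemma}
\label{Phi}
Let $\M$ be invertible. Then $\Phi(\M)$ is a braided tensor equivalence, and
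$\M$ has an $\alpha$-crossing if and only if $\alpha\cong\Phi(\M)|_\E$ as
tensor functors. For composable invertible bimodule categories we have
$\Phi(\M\bt_\D\N)\cong\Phi(\M)\circ\Phi(\N)$.
\end{lemma}

\begin{proof}
Condition \eqref{X2} says that $\beta_{W,-}:b_\M(W)\to a_\M(\alpha W)$ is an
isomorphism of bimodule functors. For $\alpha=\Phi(\M)$ such a $\beta$ is
given. The composition \eqref{X1} is then an isomorphism of bimodule functors
$b_\M(W\ot W')\to a_\M(\alpha W\ot\alpha W')$. As $a_\M$ is fully faithful,
$\Phi(\M)$ has a unique tensor structure making $\beta$ a crossing. By
\eqref{X1} and \eqref{X2}, naturality of $\beta_{W',-}$ with respect to the
morphism $\beta_{W,M}$ reads
\[
(c_{\alpha W,\alpha W'}*\id_M)\circ\beta_{W\ot W',M}
=\beta_{W'\ot W,M}\circ(\id_M*c_{W,W'}).
\]
Hence $\Phi(\M)$ is braided.

Crossings can be restricted to $\E$ and transported along isomorphisms of
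tensor functors. Conversely, if $\beta'$ is an $\alpha'$-crossing, then
$\beta'\beta^{-1}=a_\M(\theta)$ for a unique isomorphism
$\theta:\Phi(\M)|_\E\to\alpha'$, which is monoidal by \eqref{X1}. Finally,
moving $W$ first across $N\in\N$ and then across $M\in\M$ gives a
$\Phi(\M)\Phi(\N)$-crossing on $\M\bt_\D\N$; it is compatible with the
balancing by \eqref{X2}.
\end{proof}

\section{Module categories generated by a simple object}
\label{section exact}

\begin{lemma}
\label{exactness}
A left $\C$-module category $\M$ generated by a simple object $S$ is
indecomposable and exact.
\end{lemma}

\begin{proof}
In any decomposition of $\M$ the object $S$ lies in one summand, so $\M$ is
indecomposable. By (F2) we may assume that $\M=\C_A$. For $M\in\M$ with
projective cover $U\to M$ let $\pi(M)=|U|$ be the dimension of $U$ as an
object of $\C$. The function $\pi$ is additive on direct sums. For $X\in\C$
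the functor $X*-$ is exact and has an exact right adjoint. So $X*U\to X*M$ is
an epimorphism from a projective object, and
\begin{equation}
\label{ineq}
\pi(X*M)\leq|X|\,\pi(M),
\end{equation}
with equality if and only if this epimorphism is a projective cover.

By (F1) we have
$\sum_{i,j}d_id_j[P_i\ot P_j]=\bigl(\sum_i d_i|P_i|\bigr)\sum_j d_j[P_j]$.
Fix $M\in\M$ and apply the additive function $P\mapsto\pi(P*M)$. We get
\[
\sum_{i,j}d_id_j\,\bigl(\,|P_i|\,\pi(P_j*M)-\pi(P_i*P_j*M)\,\bigr)=0.
\]
All terms are non-negative by \eqref{ineq}, so all of them vanish.

Now let $f:U\to P_j*M$ be a projective cover with kernel $K$. We have just
shown that $\id_Q*f$ is a projective cover for every projective $Q\in\C$.
Since $S$ is simple, every morphism $Q*U\to S$ vanishes on $Q*K$. By
adjunction,
\begin{equation}
\label{kills}
\text{every morphism }U\to{}^*Q*S\text{ vanishes on }K.
\end{equation}
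On the other hand, $U$ is a subquotient of some $X*S$, and, being projective,
it embeds in $X*S$. An epimorphism $Q\to X^*$ with $Q$ projective gives an
embedding $X\hookrightarrow{}^*Q$. Thus $U$ embeds in ${}^*Q*S$, and $K=0$ by
\eqref{kills}. So $P_j*M$ is projective for all $j$ and $M$.
\end{proof}

\section{The Brauer-Picard group and module functors over the center}
\label{section BrPic}

\subsection{A bimodule category with a tautological crossing}

Let $\alpha:\Z(\D)\to\Z(\C)$ be a braided tensor equivalence and let $\M$ be a
left $\C$-module category. Let $\Z(\D)$ act on $\M$ through $\alpha$, and put
\[
\F_\alpha(\M)=\Fun_{\Z(\D)}(\D,\M).
\]
An object of this category is a functor $T:\D\to\M$ with natural isomorphisms
$s_{W,V}:T(W\ot V)\to\alpha W*T(V)$, where $W\in\Z(\D)$ and $V\in\D$, such that
\begin{equation}
\label{module functor}
s_{W\ot W',V}=(\id_{\alpha W}*s_{W',V})\circ s_{W,W'\ot V}.
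\end{equation}
The category $\F_\alpha(\M)$ is abelian, with kernels and cokernels computed
pointwise. We will see that it is finite in the two cases where we use it.

Every $T\in\F_\alpha(\M)$ is exact by (F3) and (F5). If $T(\be)=0$, then
$T(W)=0$ for all $W\in\Z(\D)$, and so $T=0$ by (F4). Therefore the exact
functor
\[
E:\F_\alpha(\M)\to\M:\quad T\mapsto T(\be)
\]
is faithful.

For $X\in\C$ and $Y\in\D$ the half braidings make $X*-$ and $Y\ot-$ into
$\Z(\D)$-module endofunctors of $\M$ and $\D$. Composition with them turns
$\F_\alpha(\M)$ into a $(\C,\D)$-bimodule category. Explicitly,
$(X*T*Y)(V)=X*T(Y\ot V)$, with the module structure
\begin{multline}
\label{structure}
X*T(Y\ot W\ot V)\xrightarrow{\gamma^W_Y}X*T(W\ot Y\ot V)\\
\xrightarrow{s_{W,Y\ot V}}X*\alpha W*T(Y\ot V)
\xrightarrow{\gamma^{\alpha W}_X}\alpha W*X*T(Y\ot V).
\end{multline}

\begin{lemma}
\label{tautological}
The maps $\beta_{W,T}=s_{W,-}:T*W\to\alpha W*T$ form an $\alpha$-crossing on
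$\F_\alpha(\M)$.
\end{lemma}

\begin{proof}
By \eqref{module functor} and \eqref{structure}, the map $s_{W,-}$ is a
morphism of module functors if and only if
\[
s_{W'\ot W,V}\circ T(c_{W,W'}\ot\id_V)
=(c_{\alpha W,\alpha W'}*\id_{T(V)})\circ s_{W\ot W',V}
\]
for all $W'$ and $V$. This holds because $s$ is natural and $\alpha$ is
braided. Condition \eqref{X1} is \eqref{module functor}, and condition
\eqref{X2} is \eqref{structure}.
\end{proof}

\subsection{Surjectivity of $\Phi$}

\begin{proposition}
\label{surjective}
The category $\F_\alpha(\C)$ has a simple object. For any simple object $S$
the left $\C$-module subcategory $\M=\langle S\rangle$ is an invertible
$(\C,\D)$-bimodule category, and $\Phi(\M)\cong\alpha$.
\end{proposition}

\begin{proof}
The category $\F_\alpha(\C)$ is finite by (F3) and (F5). It contains the
non-zero functor $\D\to\Z(\D)\xrightarrow{\alpha}\Z(\C)\to\C$, where the first
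arrow is right adjoint to the forgetful functor. Hence it has a simple object.

Let $T\in\M$ and $Y\in\D$. By (F4), $Y$ is a subquotient of some $W\in\Z(\D)$,
so $T*Y$ is a subquotient of $T*W\cong\alpha W*T\in\M$. Thus $\M$ is a
bimodule subcategory, and it inherits the $\alpha$-crossing of
Lemma~\ref{tautological}. By Lemma~\ref{exactness} it is indecomposable and
exact over $\C$.

The tensor functor $R:\D^{\op}\to\C^*_\M:Y\mapsto-*Y$ satisfies
$R(W)\cong\alpha W*-$ for $W\in\Z(\D)$. Since $\alpha$ is an equivalence,
(F4) and (F6) show that $R$ is surjective. They also show that $\D$ and
$\C^*_\M$ have equivalent centers, and hence equal Frobenius-Perron
dimensions. So $R$ is an equivalence by (F1), and $\M$ is invertible by (F7).
Lemma~\ref{Phi} gives $\Phi(\M)\cong\alpha$.
\end{proof}

\subsection{Injectivity of $\Phi$}

Now let $\D=\C$ and $\alpha=\id$.

\begin{lemma}
\label{product}
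For every left $\C$-module category $\M$ the functor
\[
G:\C\bt\M\to\F_{\id}(\M),\qquad G(Y\bt N)(V)=Y*V*N,
\]
is an equivalence of $\C$-bimodule categories, where both actions on
$\C\bt\M$ are on the first factor.
\end{lemma}

\begin{proof}
Write $\M=\C_A$. A $\Z(\C)$-module functor $\C\to\C_A$ is the same as a
$\Z(\C)$-module functor $T:\C\to\C$ with an associative and unital morphism of
module functors $T(-)\ot A\to T$. By (F5) this is the same as a right
$(\be\bt A)$-module in $\C\bt\C$, that is, an object of $\C\bt\C_A$. The
resulting equivalence is $G$. It respects both actions by \eqref{structure}.
\end{proof}

\begin{proposition}
\label{injective}
If $\M$ is an invertible $\C$-bimodule category with $\Phi(\M)\cong\id$, then
$\M\simeq\C$ as a bimodule category.
\end{proposition}

\begin{proof}
Choose an $\id$-crossing $\beta$ on $\M$ and define an exact functor
\[
H:\M\to\F_{\id}(\M),\qquad H(M)(V)=M*V,\qquad s_{W,V}=\beta_{W,M}*\id_V.
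\]
Condition \eqref{X1} says that $H(M)$ is a module functor. Condition
\eqref{X2} says that $H(X*M*Y)=X*H(M)*Y$, so $H$ is a bimodule functor.

Since $E\circ H=\id$ and $E$ is faithful, $H$ is fully faithful. Its image is
closed. Indeed, let $T\subset H(M)$ and put $M'=E(T)\subset M$. The morphism
$T\to H(M/M')$ is killed by $E$, so $T\subset H(M')$. The quotient $H(M')/T$
is also killed by $E$. Hence $T=H(M')$ and $H(M)/T\cong H(M/M')$.

Let $M\in\M$ be simple. Then $H(M)$ is simple, so $H(M)\cong G(Y\bt N)$ with
$Y$ and $N$ simple, by Lemma~\ref{product}. We now have two fully faithful
bimodule functors
\[
\M\xrightarrow{\ H\ }\F_{\id}(\M)\xleftarrow{\ G(-\bt N)\ }\C
\]
whose images are closed and share a non-zero object. Both $\M$ and $\C$ are
indecomposable and exact over $\C\bt\C^{\op}$. By (F3) each image is the
closed bimodule subcategory generated by that object. So the images coincide.
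\end{proof}

\begin{theorem}
\label{main1}
For every finite tensor category $\C$ the map
$\Phi:\BrPic(\C)\to\Aut^{br}(\Z(\C))$ is a group isomorphism.
\end{theorem}

\begin{proof}
It is a homomorphism by Lemma~\ref{Phi}, surjective by
Proposition~\ref{surjective}, and injective by Proposition~\ref{injective}.
\end{proof}

\begin{remark}
Proposition~\ref{surjective} also shows that tensor categories with braided
equivalent centers are Morita equivalent, which is
\cite[Corollary 5.14]{OU}.
\end{remark}

\section{The Picard crossed module and autoequivalences of the center}
\label{section Pic}

Let $\C$ be a braided tensor category with braiding $c$. We regard $\C$ and
$\C^{\rev}$ as the subcategories of $\Z(\C)$ formed by the objects $W$ with
$\gamma^W_X=c_{X,W}$ and with $\gamma^W_X=c_{W,X}^{-1}$, respectively. Thus
$\C^{\rev}$ is the centralizer of $\C$. Let $\iota:\C\to\Z(\C)$ be the
inclusion. The subgroup $\Aut^{br}(\Z(\C);\C)$ consists of the classes of
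those $\alpha$ for which $\alpha|_\C\cong\iota$ as tensor functors.

\subsection{The image of the Picard group}

A left $\C$-module category $\M$ gives a bimodule category $\B(\M)$ with
$M*X:=X*M$. Its constraints
\begin{equation}
\label{constraints}
X*(M*Y)\to(X*M)*Y\qquad\text{and}\qquad M*(X\ot Y)\to(M*X)*Y
\end{equation}
are both given by $c_{X,Y}:X*Y*M\to Y*X*M$. With this choice $\B(\C)$ is the
regular bimodule category. Bimodule categories equivalent to some $\B(\M)$ are
called {\em one-sided}; they are described in \cite[\S2.8]{DN} by means of
isomorphisms $M*X\cong X*M$. The {\em Picard group}
$\Pic(\C)\subset\BrPic(\C)$ consists of the classes of one-sided invertible
bimodule categories.

\begin{lemma}
\label{one-sided}
A $\C$-bimodule category $\M$ is one-sided if and only if it has an
$\iota$-crossing. In this case $\M\simeq\B(\M)$.
\end{lemma}

\begin{proof}
On $\B(\M)$ the identity maps form an $\iota$-crossing: when the constraints
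\eqref{constraints} are inserted in \eqref{X1} and \eqref{X2}, the braidings
cancel in adjacent pairs.

Conversely, let $\beta$ be an $\iota$-crossing on $\M$. Transporting the right
action along $\beta$, we may assume that $M*X=X*M$ and $\beta=\id$. Then
\eqref{X2} with $Y=\be$ says that the first constraint in \eqref{constraints}
is the braiding, and \eqref{X1} says that the second is equal to the first.
\end{proof}

\begin{theorem}
\label{main2}
For every finite braided tensor category $\C$ the map $\Phi$ restricts to an
isomorphism $\Pic(\C)\xrightarrow{\sim}\Aut^{br}(\Z(\C);\C)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{Phi} and \ref{one-sided} an invertible bimodule category $\M$
is one-sided if and only if $\Phi(\M)|_\C\cong\iota$. Now apply
Theorem~\ref{main1}.
\end{proof}

\subsection{The crossed module structure}

The group $\Aut^{br}(\C)$ acts on $\Pic(\C)$: the category ${}^g\M$ is $\M$
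with the action precomposed with $g^{-1}$, so that
${}^g(\C_A)\simeq\C_{g(A)}$. It also acts on $\Aut^{br}(\Z(\C);\C)$, by
conjugation with the induced autoequivalences $\tilde g$ of $\Z(\C)$. Every
element of $\Aut^{br}(\Z(\C);\C)$ preserves the centralizer of $\C$, so
restriction defines a homomorphism
\[
\Sigma:\Aut^{br}(\Z(\C);\C)\to\Aut^{br}(\C^{\rev})=\Aut^{br}(\C).
\]
For $\M\in\Pic(\C)$ the autoequivalence $\partial_\M$ of $\C$ compares the two
induction functors $\C\to\C^*_\M$. It is defined by an isomorphism of left
module functors $-*X\cong\partial_\M(X)*-$, natural in $X$ and satisfying
\eqref{X1}, where the module structure on the right comes from the reversed
braiding.

\begin{corollary}
\label{crossed}
For $\M,\N\in\Pic(\C)$ and $g\in\Aut^{br}(\C)$ we have
\begin{gather}
\label{compatible}
\partial_\M=\Sigma(\Phi(\M)),\qquad
\Phi({}^g\M)=\tilde g\,\Phi(\M)\,\tilde g^{-1},\\
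\label{axioms}
\partial_{{}^g\M}=g\,\partial_\M\,g^{-1},\qquad
\M\bt_\C\N\simeq{}^{\partial_\M}\N\bt_\C\M.
\end{gather}
Thus $\partial:\Pic(\C)\to\Aut^{br}(\C)$ is a crossed module, and $\Phi$
identifies it with $\Sigma:\Aut^{br}(\Z(\C);\C)\to\Aut^{br}(\C)$.
\end{corollary}

\begin{proof}
Let $\alpha=\Phi(\M)$ and let $\beta$ be an $\alpha$-crossing on $\M$. Its
restriction to $\C^{\rev}$ is an isomorphism of the kind defining
$\partial_\M$, and the maps $\beta_{\tilde g^{-1}W,M}$ form a
$\tilde g\alpha\tilde g^{-1}$-crossing on ${}^g\M$. This proves
\eqref{compatible}. The first identity in \eqref{axioms} follows, since
$\tilde g$ restricts to $g$ on $\C^{\rev}$.

Let $(A,\mu)$ be an algebra in $\Z(\C)$, and let $A^\circ$ be $A$ with the
multiplication $\mu\circ c_{A,A}^{-1}$. The half braiding of $A$ makes the
categories $\M_A$ and ${}_A\M$ of right and left $A$-modules in $\M$ into
bimodule categories. The standard equivalences $\M\bt_\C\C_A\simeq\M_A$ and
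${}_A\C\bt_\C\M\simeq{}_A\M$ \cite[\S2.2]{KZ} are induced by the actions, so
they respect these structures.

Given $\rho:M*A\to M$, put $\lambda=\rho\circ\beta_{A,M}^{-1}$. Naturality of
$\beta_{A,-}$ with respect to $\rho$, together with \eqref{X1} and
\eqref{X2}, gives
\[
\lambda\circ(\id_{\alpha A}*\lambda)\circ\beta_{A\ot A,M}
=\rho\circ(\rho*\id_A)\circ(\id_M*c_{A,A}^{-1}).
\]
Hence $\rho$ is a right action of $A$ if and only if $\lambda$ is a left
action of $(\alpha A)^\circ$. By \eqref{X2} this is a bimodule equivalence
$\M_A\simeq{}_{(\alpha A)^\circ}\M$. The same argument applies to the regular
bimodule category with its $\id$-crossing $\gamma$. Therefore
\begin{equation}
\label{conjugation}
\M\bt_\C\C_A\simeq\M_A\simeq{}_{(\alpha A)^\circ}\M
\simeq{}_{(\alpha A)^\circ}\C\bt_\C\M\simeq\C_{\alpha A}\bt_\C\M.
\end{equation}

If $A$ lies in $\C^{\rev}$, then the maps $c_{V,X}:V\ot X\to X\ot V$, for
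$V\in\C_A$ and $X\in\C$, are $A$-linear and form an $\iota$-crossing, by the
hexagon axioms. So the bimodule category $\C_A$ is $\B(\C_A)$ by
Lemma~\ref{one-sided}. By (F2) we can choose such an $A$ with $\N\simeq\C_A$.
Then $\alpha A\cong\partial_\M(A)$ also lies in $\C^{\rev}$, and
\eqref{conjugation} is the second identity in \eqref{axioms}.
\end{proof}

\end{document}
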